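\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\dC}{d_{\mathcal{CG}}}
\newcommand{\T}{\mathcal{T}}

\begin{document}
\title{Sharp distance estimates in the curve graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Filling pairs of wide curves along a Teichm\"uller geodesic force progress
in the curve graph. We determine the optimal rate of this progress, up to a
universal factor, for every surface and every admissible width. If all wide
curves are tested, then the rate can be made independent of the surface.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be an oriented surface of genus $g$ with $m$ punctures whose
\emph{complexity} $\xi=3g-3+m$ is at least two. By a \emph{curve} we mean an
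essential simple closed curve, usually up to isotopy. Curves are the vertices
of the \emph{curve graph} $(\mathcal{CG},\dC)$, whose edges record
disjointness. Two curves \emph{fill} if their distance is at least three. This
can be read off from representatives in minimal position, while larger
distances are much harder to recognize.

A marked area one quadratic differential $q$ equips $S$ with a singular
euclidean metric. Multiplying horizontal lengths by $e^t$ and vertical lengths
by $e^{-t}$ gives the unit cotangent line $(q_t)$ of a \emph{Teichm\"uller
geodesic}. The \emph{width} of an embedded annulus in $S$ is the infimum of the
lengths of the arcs crossing it. The width $w_q(\alpha)$ of a curve is the
supremum of the widths of the annuli with core $\alpha$, and $\alpha$ is
\emph{$\delta$-wide} if $w_q(\alpha)\geq\delta$. Call $\delta\in(0,1]$
\emph{admissible} if every $q$ on $S$ has a $\delta$-wide curve. Such numbers
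exist \cite{MM99}. By Bowditch's effective form of this fact, there is a
universal $k_0$ such that $\xi^{-k_0}$ is admissible (\cite{B06,B14}, see also
Section 4 of \cite{A13}).

Fix an admissible $\delta$ and a map $\Upsilon$ which selects a $\delta$-wide
curve for each $q$. Hamenst\"adt \cite{H11} proved that there is a number
$\theta$ for which the following holds. If $0=t_0<\dots<t_n=T$ satisfy
\begin{equation}\label{hyp}
t_{i+1}\geq t_i+1,\qquad
\dC(\Upsilon(q_s),\Upsilon(q_t))\geq 3\ \text{ for all }s\leq t_i,\ t\geq t_{i+1}
\end{equation}
for every $i<n$, then
\begin{equation}\label{concl}
\dC(\Upsilon(q_0),\Upsilon(q_T))\geq n/\theta-\theta .
\end{equation}
Her proof uses compactness arguments and gives no bound for $\theta$.

Since then curve graphs were shown to be uniformly hyperbolic (see for example
\cite{A13,B14}), and one may expect that $\theta$ is uniform as well. However,
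hyperbolicity only detects steps which are long compared to the hyperbolicity
constant, and it does not apply to steps of length three. Effective distance
estimates are known for splitting sequences of train tracks. Section 3 of
\cite{H18} contains such an estimate with universal constants, in terms of all
curves carried by diagonal extensions of large subtracks. Baroni \cite{Bar24}
gives an algorithm whose errors are polynomial in $\xi$.

We determine the size of $\theta$. Our first result makes it explicit, under a
hypothesis which only involves $n$ pairs of curves.

\begin{theoA}
Let $0<\delta\leq 1$ and let $(q_t)$ be the unit cotangent line of a
Teichm\"uller geodesic. For $0\leq i\leq n$ let $\alpha_i$ be $\delta$-wide for
$q_{t_i}$. Suppose that $t_{i+1}\geq t_i+1$ and that $\alpha_i,\alpha_{i+1}$
fill for all $i<n$. Then
\[\dC(\alpha_0,\alpha_n)\geq \frac{n}{40\,\xi\log(50\xi/\delta)}-1.\]
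\end{theoA}

This is optimal in both parameters, even under the stronger hypothesis
(\ref{hyp}). Let $\theta(S,\delta)$ be the infimum of the numbers
$\theta\geq1$ such that (\ref{hyp}) implies (\ref{concl}) for every choice of
$\Upsilon$.

\begin{theoB}
There is a universal $c>0$ such that for every $S$ and every admissible
$\delta$,
\[c\,\xi\log(2/\delta)\leq\theta(S,\delta)\leq c^{-1}\xi\log(2/\delta).\]
For infinitely many $S$, a constant $\theta\geq c\,\xi$ is needed even if
$\Upsilon(q)$ is required to be a curve of maximal width.
\end{theoB}

Thus $\theta$ is not uniform. Since admissible numbers are at most $21/\xi$
(Lemma \ref{admissible}), the best choice of $\delta$ gives the order
$\xi\log\xi$. For curves of maximal width, we leave open whether the logarithm
is needed.

Uniformity is restored if the single curve $\Upsilon(q)$ is replaced by the
finite set $W_\delta(q)$ of all $\delta$-wide curves. Say that two sets of
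curves \emph{fill} if each curve of the first fills with each curve of the
second.

\begin{theoC}
There are universal numbers $k_1,C$ with the following property. Let
$\delta=\xi^{-k}$ where $k\geq k_1$, and let $(q_t)$ be the unit cotangent line
of a Teichm\"uller geodesic. For $T\geq0$ let $n$ be maximal such that there are
$0\leq t_0<\dots<t_n\leq T$ for which $W_\delta(q_{t_i})$ and
$W_\delta(q_{t_{i+1}})$ fill for all $i<n$. Then for all
$\alpha\in W_\delta(q_0)$ and $\beta\in W_\delta(q_T)$,
\[n/3-1\leq \dC(\alpha,\beta)\leq Ck(n+1).\]
\end{theoC}

Theorem C is a counterpart for Teichm\"uller geodesics of the train track
estimate in \cite{H18}.

The proofs use neither hyperbolicity nor subsurface projections. An edge of the
curve graph gives rise to a triangulation by saddle connections. Along the
geodesic, each of its at most $4\xi$ triangles turns from vertical to
horizontal exactly once. Away from these moments the frontier between the two
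kinds of triangles is too short to be crossed by a wide curve, and it moves
monotonically. The separation of horizontal from vertical behavior by short
curves is an idea of Masur and Minsky \cite{MM99}. The triangulation allows us
to count how often it fails. Theorems A, C and B are proved in Sections 2, 3
and 4, respectively.

\section{Triangulations and the curve graph}

Fix a line $(q_t)$. Let $\bar S$ be the closed surface obtained by filling in
the punctures, and let $\Sigma\subset\bar S$ consist of the punctures and the
zeros of $q_0$. A \emph{straight segment} is a geodesic segment whose interior
avoids $\Sigma$. It is a \emph{saddle connection} if its endpoints lie in
$\Sigma$. We write $\ell_t$, $x_t$, $y_t$ for length, horizontal length and
vertical length with respect to $q_t$. Thus $x_t=e^tx_0$ and $y_t=e^{-t}y_0$.
If $\alpha$ is $\delta$-wide for $q_t$, then
\begin{equation}\label{lengtharea}
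\ell_t(\alpha)\leq 1/\delta,\qquad i(\alpha,\beta)\leq \ell_t(\beta)/\delta
\quad\text{for every curve }\beta,
\end{equation}
where $i$ is the geometric intersection number. Moreover, the extremal length
of $\alpha$ is at most $\delta^{-2}$, so there are only finitely many such
curves.

A \emph{triangulation} always has vertex set $\Sigma$ and saddle connections as
edges. Since $|\Sigma|\leq 4g-4+2m$, it has at most $4\xi$ triangles and at most
$6\xi$ edges. In particular, the cone angles at the points of $\Sigma$ add up
to at most $4\pi\xi$.

Each curve $\gamma$ has a geodesic representative in $\bar S$ which is a
concatenation of saddle connections. For the core of a flat cylinder we take a
boundary component of the maximal cylinder. Let $\Gamma(\gamma)$ be the union of
these saddle connections. We use the following standard facts (see
\cite{S84,MT17,DRT18}). The graph $\Gamma(\gamma)$ does not depend on $t$, its
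$q_t$-length is at most $\ell_t(\gamma)$, and each of its neighborhoods
contains a representative of $\gamma$. If $\gamma,\gamma'$ are disjoint, then
no two saddle connections of $\Gamma(\gamma)\cup\Gamma(\gamma')$ cross, and
hence they are edges of a common triangulation.

We begin with two observations on a single metric $q$. A curve \emph{misses} a
set if it has a representative disjoint from that set.

\begin{lemma}\label{miss}
A curve $\alpha$ misses a finite graph $G\subset\bar S$ in each of the following
cases.
\begin{enumerate}
\item The total length of $G$ is less than $w_q(\alpha)$.
\item For some $\rho<w_q(\alpha)/2$, the graph $G$ lies in the closed
$\rho$-neighborhood of a single point, or in that of the set of punctures.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A$ be an annulus with core $\alpha$ whose width $w$ exceeds the length of
$G$, or exceeds $2\rho$, respectively. On $A$ let $f$ be the minimum of $w$ and
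the distance in $A$ to one boundary circle. Extension by zero gives a
$1$-Lipschitz map $\bar S\to\mathbb R/w\mathbb Z$ which vanishes at the
punctures. Its restriction to $G$ is not surjective, so it omits an interval
$[a,b]\subset(0,w)$. The open set $\{a<f<b\}\subset A$ separates the boundary
circles of $A$ and therefore contains a core curve.
\end{proof}

\begin{lemma}\label{discs}
Let $U\subset\bar S$ be a compact, possibly disconnected subsurface whose
boundary is piecewise smooth and avoids the punctures.
\begin{enumerate}
\item If both $U$ and $\bar S-U$ contain an essential curve, then some component
of $\partial U$ is essential.
\item If $U$ contains no essential curve, then no straight segment in $U$ is
longer than $\partial U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that every component of $\partial U$ bounds a disc with at most one
puncture. As $\xi\geq2$, any two of these discs are nested or disjoint. The
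complement of their union is connected, avoids $\partial U$ and contains an
essential curve. It lies in one of the sets $U$, $\bar S-U$, and the other set
is covered by the discs. This proves (1).

In (2) it follows that the segment lies in one of these discs $D$. After an
arbitrarily small enlargement, $D$ is polygonal. Let $\tilde D$ be the double
cover of $D$ branched at the puncture, or $\tilde D=D$ if there is no puncture.
All interior cone angles of $\tilde D$ are at least $2\pi$, so its path metric
is ${\rm CAT}(0)$. A lift of the segment extends to a geodesic with both
endpoints on $\partial\tilde D$. This geodesic minimizes length. Hence it is at
most half as long as $\partial\tilde D$, and so no longer than $\partial D$.
\end{proof}

Call a compact subset of $\bar S$ \emph{essential} if each of its neighborhoods
contains an essential curve. Two curves which miss the same essential set do
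not fill.

Let $\T$ be a triangulation. For a triangle $\Delta$ let $x_t(\Delta)$ and
$y_t(\Delta)$ be the largest horizontal and the largest vertical length of a
side. There is a unique \emph{critical time} at which these two numbers agree.
We call $\Delta$ \emph{vertical} before this time and \emph{horizontal} from
this time on. Let $H_t$ be the union of the closed triangles which are
horizontal at time $t$, and let $V_t$ be the union of the vertical ones. Then
$H_t$ increases and $V_t$ decreases with $t$. The graph
\[G_t=H_t\cap V_t\]
is the union of the edges which lie between a horizontal and a vertical
triangle. For $r>0$ put
\[B(r)=3\sqrt{2\xi}/\sinh r.\]
The point of the next lemma is that it holds for every triangulation, however
long its edges are.

\begin{lemma}\label{frontier}
Suppose that $t$ has distance at least $r$ from all critical times of $\T$.
\begin{enumerate}
\item $\ell_t(G_t)\leq B(r)$.
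\item If $V_t$ is not essential, then $y_t(\sigma)\leq B(r)+e^{-2r}x_t(\sigma)$
for every edge $\sigma$.
\item If $H_t$ is not essential, then $x_t(\sigma)\leq B(r)+e^{-2r}y_t(\sigma)$
for every edge $\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Delta$ be a horizontal triangle of area $a$, and write $X=x_t(\Delta)$,
$Y=y_t(\Delta)$. Then $Y\leq e^{-2r}X$ and $2a\leq XY$, so that
$2a/X\leq e^{-r}\sqrt{2a}$. The determinant of a side $\sigma$ and a side of
horizontal length $X$ has absolute value at most $2a$. Hence
$Xy_t(\sigma)\leq 2a+Yx_t(\sigma)$, and
\begin{equation}\label{side}
y_t(\sigma)\leq e^{-r}\sqrt{2a}+e^{-2r}x_t(\sigma).
\end{equation}
For vertical triangles the same holds with $x$ and $y$ exchanged. If an edge
$\sigma$ of $G_t$ lies between triangles of areas $a$ and $a'$, then adding the
two inequalities yields
\[\ell_t(\sigma)\leq x_t(\sigma)+y_t(\sigma)\leq
\frac{\sqrt{2a}+\sqrt{2a'}}{2\sinh r}.\]
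Each triangle has three sides, and by the Cauchy--Schwarz inequality the sum of
$\sqrt{2a}$ over all triangles is at most $\sqrt{8\xi}$. This shows (1).

Suppose that $V_t$ is not essential. For small $\rho$, its closed
$\rho$-neighborhood is a subsurface without essential curves whose boundary has
length at most $\ell_t(G_t)+4\pi\xi\rho$. By Lemma \ref{discs}, every edge in
$V_t$ has length at most $B(r)$. Every other edge satisfies (\ref{side}), and
$e^{-r}\sqrt2\leq B(r)$. This shows (2), and (3) is symmetric.
\end{proof}

Now let $\gamma_0,\dots,\gamma_d$ be an edge path in $\mathcal{CG}$, where
$d\geq0$. For $1\leq j\leq d$ choose a triangulation $\T_j$ containing
$\Gamma(\gamma_{j-1})\cup\Gamma(\gamma_j)$, and denote the associated sets by
$H^j_t,V^j_t,G^j_t$. Let
\begin{equation}\label{index}
j(t)=\min\{j\mid V^j_t\text{ is essential}\},
\end{equation}
with $j(t)=d+1$ if there is no such $j$. The function $j(t)$ is nondecreasing.
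It locates the wide curves for $q_t$ along the path.

\begin{proof}[Proof of Theorem A]
Apply this construction to a geodesic from $\gamma_0=\alpha_0$ to
$\gamma_d=\alpha_n$. Put $r=\log(160\,\xi^{3/2}/\delta)$. Then
$\sinh r\geq 79\,\xi^{3/2}/\delta$, and
\[18\,\xi B(r)<\delta,\qquad e^{-2r}/\delta\leq e^{-r}\leq B(r).\]
Call an index $i$ \emph{bad} if $t_i$ is within $r$ of a critical time of some
$\T_j$, or if it lies in $[t_0,t_0+2r]\cup[t_n-2r,t_n]$. Otherwise call it
\emph{good}. The number $b$ of bad indices satisfies
\[b\leq(4\xi d+2)(2r+1).\]
We assign to each good index $i$ a label $\nu(i)\in\{0,\dots,3d\}$. Write
$t=t_i$ and $j=j(t)$.

Suppose first that $j=d+1$ or that $H^j_t$ is not essential. We put
$\nu(i)=3j-3$, and we claim that $\alpha_i$ is disjoint from $\gamma_{j-1}$.
Every edge $\sigma$ of $\Gamma(\gamma_{j-1})$ satisfies
\[y_t(\sigma)\leq B(r)+e^{-2r}x_t(\sigma),\qquad
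x_t(\sigma)\leq B(r)+e^{-2r}y_t(\sigma).\]
For $j\geq2$ the first inequality is Lemma \ref{frontier} for $\T_{j-1}$. For
$j=1$ it holds because $y_t(\sigma)\leq e^{t_0-t}/\delta\leq e^{-2r}/\delta$ by
(\ref{lengtharea}). The second inequality follows in the same way from $\T_j$
if $j\leq d$, and from $\ell_{t_n}(\gamma_d)\leq1/\delta$ if $j=d+1$. Adding
them gives $\ell_t(\sigma)\leq 3B(r)$. So $\Gamma(\gamma_{j-1})$ has length at
most $18\,\xi B(r)<\delta$, and Lemma \ref{miss} proves the claim.

In the remaining case both $H^j_t$ and $V^j_t$ are essential. By Lemmas
\ref{frontier} and \ref{miss}, the curve $\alpha_i$ misses $G^j_t$. Hence it
misses $H^j_t$ or $V^j_t$. Put $\nu(i)=3j-2$ if it misses $H^j_t$, and
$\nu(i)=3j-1$ otherwise.

Let $i<i'$ be good. We claim that
\begin{equation}\label{labels}
\nu(i')\geq\nu(i)-1,\quad\text{and}\quad
\nu(i')\geq\nu(i)+1\ \text{ if }\alpha_i,\alpha_{i'}\text{ fill.}
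\end{equation}
This is clear if $j(t_i)<j(t_{i'})$, so assume that both are equal to $j$.
Since $H^j_t$ increases, $\nu(i')=3j-3$ forces $\nu(i)=3j-3$. This gives the
first assertion. If $\nu(i')\leq\nu(i)$, there are four possibilities.
\begin{itemize}
\item Both labels are $3j-3$. Then both curves are disjoint from
$\gamma_{j-1}$.
\item Both labels are $3j-2$. Then both curves miss the essential set
$H^j_{t_i}$.
\item Both labels are $3j-1$. Then both curves miss the essential set
$V^j_{t_{i'}}$.
\item $\nu(i)=3j-1$ and $\nu(i')=3j-2$. Then $\alpha_i$ has a representative in
$H^j_{t_i}\subset H^j_{t_{i'}}$, and $\alpha_{i'}$ misses this set.
\end{itemize}
In none of these cases do the curves fill, which proves (\ref{labels}).

If there are good indices, list them in increasing order. There are $n-b$ pairs
of neighbors in this list, and all but at most $b$ of them have the form
$(i,i+1)$. Summing (\ref{labels}) gives $3d\geq(n-2b)-b$. This inequality is
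trivial if all indices are bad. Since $2r+1\leq3\log(50\xi/\delta)$, we obtain
\[n\leq 3d+(36\,\xi d+18)\log(50\xi/\delta)
\leq 40\,\xi\log(50\xi/\delta)\,(d+1).\qedhere\]
\end{proof}

\section{Wide curves and uniform estimates}

The factor $\xi$ in Theorem A comes from the critical times, near which a given
wide curve may cross $G_t$. In this section we find other wide curves which do
not cross it.

Call a time \emph{regular} for a triangulation if it has distance at least
$1/(10\xi)$ from all critical times. Every open interval of length one contains
a regular time. Put
\[B=43\,\xi^{3/2},\qquad L=2B,\qquad \epsilon=\frac1{40\xi L},\]
\[\delta_0=\min\Bigl\{\xi^{-k_0},\frac{\epsilon}{\xi+1}\Bigr\},\qquad
\Lambda=1+\log\frac{24\,\xi B^2}{\delta_0}.\]
Then $B\geq B(1/(10\xi))$ and $\delta_0$ is admissible. The numbers $1/\delta_0$
and $e^\Lambda$ are bounded by universal powers of $\xi$.

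A \emph{median} of a triangulation is a number $\mu$ such that the triangles
with critical time at most $\mu$ have total area at least $1/2$, and so do the
triangles with critical time at least $\mu$. Every triangulation has a median.
The last step in the following proof is modeled on the construction of wide
annuli in \cite{MM99,B06}.

\begin{lemma}\label{inside}
Let $\mu$ be a median of $\T$ and let $t$ be regular. If $t\geq\mu+\Lambda$ and
$V_t$ is essential, then some $\delta_0$-wide curve for $q_t$ misses $V_t$. If
$t\leq\mu-\Lambda$ and $H_t$ is essential, then some $\delta_0$-wide curve for
$q_t$ misses $H_t$.
\end{lemma}
\begin{proof}
By symmetry it suffices to prove the first statement. We work in the metric
$q_t$. Choose a regular time $s\in(\mu,\mu+1)$. Then $H_s$ has area at least
$1/2$, and Lemma \ref{frontier} gives
\[y_t(G_s)\leq e^{1-\Lambda}B\leq 1/(10L),\qquad \ell_t(G_t)\leq B.\]
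For a point $p\notin\Sigma$, try to develop the rectangle
$[-L,L]\times[-\epsilon,\epsilon]$ into $\bar S$ with center $p$, by following
straight segments from $p$. We discard $p$ in three cases.
\begin{itemize}
\item One of these segments meets $\Sigma$. A point of cone angle $u\pi$
accounts for $u$ half rectangles, so such points $p$ have area at most
$8\xi L\epsilon=1/5$.
\item The horizontal midline meets $G_s$. Such points have area at most
$2Ly_t(G_s)\leq1/5$.
\item A vertical side meets $G_t$. Such points have area at most
$4\epsilon\,x_t(G_t)\leq1/40$.
\end{itemize}
Some $p\in H_s$ is not discarded. Its rectangle is immersed in $\bar S-\Sigma$,
and its midline avoids $V_s\supset V_t$. An edge of $G_t$ meeting the rectangle
would cross it in a full chord, and hence would meet the midline or a vertical
side. Thus the rectangle avoids $G_t$, and therefore it avoids $V_t$. So the
distance $f$ to $V_t\cup\Sigma$ is at least $\epsilon$ on a straight segment of
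length $2L-2\epsilon>L$.

For all but finitely many $\rho\in(0,\epsilon)$, the set $U_\rho=\{f\geq\rho\}$
is a subsurface. It is bounded by segments parallel to the edges of $G_t$ and
by circular arcs about points of $\Sigma$, of total length at most
$B+4\pi\xi\rho\leq L$. By part (2) of Lemma \ref{discs}, $U_\rho$ contains an
essential curve. So does its complement, which is a neighborhood of $V_t$. By
part (1) of that lemma, $\{f=\rho\}$ contains an essential curve.

Choose $\xi+1$ such values of $\rho$ with mutual distances at least
$\epsilon/(\xi+1)$. Two of the resulting disjoint curves are isotopic. They
miss $V_t$, and since $f$ is $1$-Lipschitz they bound an annulus of width at
least $\epsilon/(\xi+1)$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Choose $k_1\geq 1$ so that $\xi^{-k_1}\leq\delta_0^2e^{-\Lambda-1}$ for all
$\xi\geq2$, and write $W(t)=W_\delta(q_t)$. Between the times $s$ and $t$,
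widths change by a factor of at most $e^{|s-t|}$. So a $\delta_0$-wide curve
for $q_s$ belongs to $W(t)$ if $|s-t|\leq\log(\delta_0/\delta)$, and in
particular if $|s-t|\leq\Lambda+1$. As $W(t_i)$ and $W(t_{i+1})$ have no common
element,
\begin{equation}\label{gap}
t_{i+1}-t_i>2\log(\delta_0/\delta)\geq\max\{\log(1/\delta),\,2\Lambda+2\}.
\end{equation}

Join $\gamma_0=\alpha$ to $\gamma_d=\beta$ by a geodesic and use the notation
of (\ref{index}). For each $\T_j$ mark three times: a median $\mu_j$, the time
at which $H^j_t$ becomes essential, and the time at which $V^j_t$ ceases to be
essential. We claim that for $1\leq i\leq n-2$ the interval $I=(t_i,t_{i+1})$
contains a marked time. Then $n-2\leq3d$, which proves the lower bound.

Suppose that $I$ contains no marked time. Then $j=j(t)$ is constant on $I$.
Choose
\[s\in(t_i+\Lambda,t_i+\Lambda+1),\qquad
s'\in(t_{i+1}-\Lambda-1,t_{i+1}-\Lambda),\]
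both regular for $\T_j$ if $j\leq d$. By (\ref{gap}) we have $s<s'$. For a
contradiction it suffices to find $\delta_0$-wide curves for $q_s$ and $q_{s'}$
which do not fill.

Assume first that $j\leq d$ and that $H^j_t$ is essential on $I$. If
$\mu_j\leq t_i$, then Lemma \ref{inside} provides such curves, both missing the
essential set $V^j_{s'}$. Otherwise $\mu_j\geq t_{i+1}$, and it provides such
curves missing $H^j_s$.

In the remaining case, $j=d+1$ or $H^j_t$ is inessential throughout $I$. There
is a time $u\in(t_i,t_i+1)$ such that $y_u(\sigma)\leq B+x_u(\sigma)$ for every
edge $\sigma$ of $\Gamma(\gamma_{j-1})$. For $j\geq2$, any $u$ which is regular
for $\T_{j-1}$ will do by Lemma \ref{frontier}. For $j=1$ we have
$y_u(\sigma)\leq e^{-t_1}/\delta\leq1$ by (\ref{lengtharea}) and (\ref{gap}).
With $\eta=e^{1-\Lambda}$, it follows for $t\in\{s,s'\}$ that
\[y_t(\sigma)\leq\eta B+\eta^2x_t(\sigma).\]
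The same argument at the other end of $I$ gives this inequality with $x$ and
$y$ exchanged. Hence $\ell_t(\Gamma(\gamma_{j-1}))\leq24\,\xi\eta B<\delta_0$.
By Lemma \ref{miss}, all $\delta_0$-wide curves for $q_s$ and $q_{s'}$ are
disjoint from $\gamma_{j-1}$. The claim follows.

For the upper bound we use that there is a universal $C_0$ with
\[\dC(\gamma,\gamma')\leq C_0\Bigl(1+\frac{\log i(\gamma,\gamma')}{\log\xi}\Bigr)\]
for any two intersecting curves. This follows from Theorem 1.2 of \cite{A13}
for large $\xi$, and from Lemma 2.1 of \cite{He01} for the remaining surfaces.
If $|s-t|\leq1$, then by (\ref{lengtharea}) two curves in $W(s)\cup W(t)$
intersect at most $e\,\xi^{2k}$ times. So this set has diameter at most
$E=5C_0k$.

Put $s_0=0$. As long as possible, let $s_{i+1}$ be the least integer in
$(s_i,T]$ such that $W(s_i)$ and $W(s_{i+1})$ fill. The process ends with some
$s_u$ where $u\leq n$. Since $W(s_i)$ and $W(s_{i+1}-1)$ do not fill, each curve
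in $W(s_i)$ is within distance $2E+2$ of each curve in $W(s_{i+1})$. The same
holds for $W(s_u)$ and $W(T)$, because $W(s_u)$ and $W(\lfloor T\rfloor)$ do not
fill. Thus $\dC(\alpha,\beta)\leq(2E+2)(n+1)$.
\end{proof}

\section{Slow Teichm\"uller geodesics}

Our examples are axes of affine pseudo-Anosov maps $\phi$ with small
\emph{stable length}
\[|\phi|=\lim_{k\to\infty}\dC(\beta,\phi^k\beta)/k
=\inf_{k\geq 1}\dC(\beta,\phi^k\beta)/k.\]
This number does not depend on the curve $\beta$. We bound it by following the
support of a curve under iteration, as in \cite{GT11,APT18}. Maps with large
dilatation and small stable length are also studied in \cite{Bad25}. Here we
need in addition many wide curves along the axis which pairwise fill. In this
section $c$ and $C$ denote positive universal constants whose values may
change.

A \emph{one-cylinder curve} is the core of an open flat cylinder of full area.
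Its width is at least the height of this cylinder. Two one-cylinder curves with
different directions fill. Indeed, the measured foliations in these directions
are equivalent to multiples of the two curves, and no curve has zero
intersection number with both foliations.

We build surfaces from \emph{blocks}. A block is a straight boundary segment,
cut into two, four or eight equal pieces which are glued by half-turns. The
gluing follows the word $aa^{-1}$ (a \emph{fold}), $[a,b]$ (a \emph{handle}) or
$[a,b][a',b']$ (a \emph{double handle}). The midpoint of a fold has cone angle
$\pi$ and is declared to be a puncture. All other division points are
identified with the endpoints of the block.

\begin{lemma}\label{admissible}
If $\delta$ is admissible then $\delta\leq21/\xi$.
\end{lemma}
\begin{proof}
We may assume that $u=\lfloor(g+m)/4\rfloor\geq1$, since otherwise $\xi\leq6$.
Divide each side of a unit square into at least $u$ equal blocks, using $g$
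handles and $m$ folds in total. This defines an area one quadratic differential
on $S$. The boundary of the square becomes a graph in the closed
$1/(2u)$-neighborhood of one point, and its complement is a disc. By Lemma
\ref{miss}, no curve has width greater than $1/u\leq7/(g+m)\leq21/\xi$.
\end{proof}

The maps in the next proof come from Thurston's construction \cite{T88}.

\begin{proposition}\label{lower}
For every $S$ and every admissible $\delta$ we have
$\theta(S,\delta)\geq c\,\xi\log(2/\delta)$.
\end{proposition}
\begin{proof}
Let $N=\lfloor(g+m)/2\rfloor$, so that $\xi/6\leq N\leq\xi$. Divide the boundary
of the cylinder $(\mathbb R/N\mathbb Z)\times[0,2]$ at the integer points into
$2N$ blocks. After gluing, the endpoints of the blocks on each boundary circle
become a single \emph{base vertex}. We choose the blocks as follows.
\begin{itemize}
\item If $g+m$ is even, use $g$ handles and $m$ folds.
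\item If $g+m$ is odd and $m\geq1$, use $g$ handles and $m-1$ folds, and
puncture a base vertex of smallest cone angle.
\item If $g$ is odd and $m=0$, use $g-2$ handles and one double handle.
\end{itemize}
A base vertex has angle $\pi$ only for $(g,m)=(1,2)$, and then it is a puncture.
So we obtain a quadratic differential on $S$. The core $\zeta$ of the cylinder
is a one-cylinder curve.

In each of the directions $(1,-1)$ and $(1,1)$, the cylinder is a union of $N$
parallelograms, each spanned by a bottom block and a top block. Cut each
parallelogram into eight equal strips in that direction. Since every block is
glued to itself, these strips close up to flat cylinders inside the
parallelogram. A cylinder made of $u\leq8$ strips has modulus $1/(32u)$. Put
$K_0=32\cdot8!$. Suitable powers of the Dehn twists in these cylinders define
affine homeomorphisms $\psi_1,\psi_2$, one for each direction. They fix the base
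vertices and the punctures, and each preserves the parallelograms in its
direction. In the orthonormal basis $(1,-1)/\sqrt2$, $(1,1)/\sqrt2$ their
derivatives are, up to sign,
\[M_1=\begin{pmatrix}1&K_0\\0&1\end{pmatrix},\qquad
M_2=\begin{pmatrix}1&0\\K_0&1\end{pmatrix}.\]
For an integer $p\geq1$ let $K=pK_0$ and $\phi=\psi_1^p\psi_2^p$. The derivative
$D=M_1^pM_2^p$ of $\phi$ is symmetric and positive definite, with largest
eigenvalue $\lambda\in[K^2,2K^2]$.

We claim that, independently of $p$,
\begin{equation}\label{slow}
|\phi|\leq C/N.
\end{equation}
For integers $a<b$ let $X[a,b]$ be the image of $[a,b]\times[0,2]$ in $\bar S$.
Each parallelogram projects to an interval of length three, so $\psi_i^p$ maps
$X[a,b]$ into $X[a-3,b+3]$. Let $\beta\subset X[0,3]$ be the core of one of the
small cylinders. Then $\beta$ and $\phi^k\beta$ lie in $X[-6k,6k+3]$. If
$12k+8\leq N$, then this set meets $X[6k+4,6k+7]$ only in the base vertices, and
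hence it is disjoint from the core of another small cylinder. Thus
$\dC(\beta,\phi^k\beta)\leq2$, which gives (\ref{slow}) for $N\geq20$. For each
of the finitely many remaining surfaces choose curves $\beta_i$ fixed by
$\psi_i$. Then
$|\phi|\leq\dC(\beta_2,\psi_1^p\beta_2)\leq2\dC(\beta_1,\beta_2)$ for all $p$.

Rescale the surface to area one, and let $(q_t)$ be the line for which a vector
$v$ has $q_t$-length $|D^{-t/\log\lambda}v|$. Put $J=\lfloor\log\lambda\rfloor$
and $t_i=i(\log\lambda)/J$. Define one-cylinder curves
\[\alpha_{kJ+j}=\phi^k\psi_1^j(\zeta)\qquad(k\in\mathbb Z,\ 0\leq j<J).\]
Their holonomy vectors are $D^kM_1^jv$, where $v$ has length $\sqrt{N/2}$ and
is a multiple of $(1,1)$ in our basis. By the euclidean algorithm, distinct
positive words in
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ send $(1,1)$ to
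distinct primitive positive vectors. After applying a power of $D$, this shows
that any two of the $\alpha_i$ have different directions. So they fill.

We have $1+jK_0\leq JK_0\leq K^2\leq\lambda$. For $t\in[t_i,t_{i+1}]$ and
$i=kJ+j$, Lemma \ref{admissible} therefore gives
\[\ell_t(\alpha_i)\leq\lambda(1+jK_0)|v|\leq4K^4\sqrt N<20K^4\delta^{-1/2}.\]
If $20K^4\leq\delta^{-1/2}$, then the cylinder of $\alpha_i$ has height greater
than $\delta$. We may then put $\Upsilon(q_t)=\alpha_i$ for
$t\in[t_i,t_{i+1})$, and extend $\Upsilon$ by an arbitrary choice of
$\delta$-wide curves. Condition (\ref{hyp}) holds for all $i$. If
(\ref{concl}) holds, then $\dC(\zeta,\phi^k\zeta)\geq kJ/\theta-\theta$ for all
$k\geq1$. By (\ref{slow}), this implies $\theta\geq NJ/C$.

If $20K_0^4\leq\delta^{-1/2}$, take the largest $p$ with
$20K^4\leq\delta^{-1/2}$. Then $J\geq\log K\geq c\log(2/\delta)$, and the
proposition follows. Otherwise $\xi\log(2/\delta)$ is universally bounded by
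Lemma \ref{admissible}, and it suffices that $\theta(S,\delta)\geq1$.
\end{proof}

To treat curves of maximal width we use cyclic covers of the pillowcase, a
family of surfaces studied in \cite{FMZ11}.

\begin{proposition}\label{widest}
Let $N\geq5$ be prime to $6$ and let $(g,m)=(N-1,4)$. There is a map $\Upsilon$
selecting curves of maximal width such that (\ref{hyp}) implies (\ref{concl})
for a number $\theta\geq1$ only if $\theta\geq c\,\xi$.
\end{proposition}
\begin{proof}
Let $P$ be the quotient of $\mathbb R^2-\mathbb Z^2$ by the maps
$z\mapsto\pm z+v$ with $v\in2\mathbb Z^2$. Let $\omega:\pi_1(P)\to\mathbb Z$
take the values $1,1,1,-3$ on the loops about the four punctures. The cyclic
cover of degree $N$ defined by $\omega$ has four punctures and Euler
characteristic $-2N$, so we may identify it with $S$. We do not normalize the
area, since this does not affect which curves are widest.

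On every essential simple closed curve in $P$, the value of $\omega$ is $\pm2$.
So the preimage of such a curve is connected. Hence each primitive
$v\in\mathbb Z^2$ is the direction of a one-cylinder curve $\zeta_v$ on $S$.
Deform the metric by an element of ${\rm SL}(2,\mathbb R)$, and let $l$ be the
new length of $v$. The cylinder has height $1/l$, and its boundary consists of
saddle connections of length $l$ between punctures. By part (2) of Lemma
\ref{miss}, every curve other than $\zeta_v$ has width at most $l$. Thus
$\zeta_v$ has maximal width if $l\leq1$.

Let
\[Q=\begin{pmatrix}4&1\\1&0\end{pmatrix},\qquad
D=Q^2=\begin{pmatrix}17&4\\4&1\end{pmatrix},\qquad\rho=2+\sqrt5.\]
Consider the line $(q_t)$ for which $v$ has length $|D^{-t/(2\log\rho)}v|$. At
time $t_i=i\log\rho$ this length equals $|Q^{-i}v|$. The vector
$v_i=Q^i(1,0)=Q^{i+1}(0,1)$ therefore has length one at the times $t_i$ and
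$t_{i+1}$. By convexity it has length at most one in between. So we may put
$\Upsilon(q_t)=\zeta_{v_i}$ for $t\in[t_i,t_{i+1})$. The $v_i$ have distinct
directions and $\log\rho>1$, so (\ref{hyp}) holds for all $i$.

The homeomorphism of $P$ induced by $D$ fixes each puncture and hence preserves
$\omega$. It lifts to a map $\hat\phi$ of the infinite cyclic cover $\hat P$
which commutes with the deck group, and $\hat\phi$ descends to a map $\phi$ of
$S$. Since $\phi^k\zeta_{v_0}=\zeta_{v_{2k}}$, inequality (\ref{concl}) implies
$|\phi|\geq2/\theta$. It remains to show that $|\phi|\leq C/N$ for large $N$.

Isotope the homeomorphism of $P$ so that it preserves a compact core, and let
$\hat P_0\subset\hat P$ be the preimage of this core. Choose a continuous
function $h:\hat P\to\mathbb R$ which increases by one under a generator of the
deck group, and a noncontractible simple closed curve
$\hat\beta\subset\hat P_0$. There is a number $C$, independent of $N$, such that
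$|h\circ\hat\phi-h|\leq C$ on $\hat P_0$ and $|h|\leq C$ on $\hat\beta$. For
large $N$, the image $\beta$ of $\hat\beta$ in $S$ is simple and
noncontractible. It is not peripheral because $\omega$ vanishes on it. If
$C(k+2)<\lfloor N/2\rfloor$, then both $\beta$ and $\phi^k\beta$ are disjoint
from the translate of $\beta$ by $\lfloor N/2\rfloor$ steps of the deck group.
Hence $|\phi|\leq2/k$ for all such $k\geq1$, as required.
\end{proof}

\begin{proof}[Proof of Theorem B]
The lower bounds are Propositions \ref{lower} and \ref{widest}. Under
(\ref{hyp}), the curves $\alpha_i=\Upsilon(q_{t_i})$ satisfy the assumptions of
Theorem A. Together with Lemma \ref{admissible}, this gives
\[\theta(S,\delta)\leq40\,\xi\log(50\xi/\delta)\leq40\,\xi\log(1050/\delta^2)
\leq C\,\xi\log(2/\delta).\qedhere\]
\end{proof}

\end{document}
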